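# Hilbert schemes of K3 surfaces are not positive combinations of generalised Kummer varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex cobordism class of the Hilbert scheme of $n$ points on a K3 surface is a unique rational combination of products of generalised Kummer varieties. Oberdieck, Song and Voisin asked whether all the coefficients are positive. We show that the answer is no for every $n\ge 12$. We also show that the coefficient of any product with a factor of dimension at least four eventually alternates in sign as Kummer surfaces are added to it. The proof writes the tangent bundle in tautological terms and evaluates the resulting integrals by means of the Toda equation.

## 1. Introduction and results

Let $S$ be a projective K3 surface and $A$ an abelian surface. The Hilbert schemes $S^{[n]}$ and the generalised Kummer varieties $\mathrm{Kum}_n(A)\subset A^{[n+1]}$, both of dimension $2n$, form Beauville's two infinite series of compact hyper-Kähler manifolds. Their Chern numbers can be computed in any given dimension by the work of Ellingsrud–Göttsche–Lehn [EGL01] and Nieper-Wißkirchen [NW02].

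Let $K_n$ be the rational complex cobordism class of $\mathrm{Kum}_n(A)$, with $K_0=1$. For a partition $I=(i_1,\dots,i_\ell)$, put $K_I=K_{i_1}\cdots K_{i_\ell}$.

**Theorem 1.1** ([OSV22]). *The classes $K_I$, for $I$ a partition of $n$, form a basis of the space of rational cobordism classes of complex dimension $2n$ all of whose Chern numbers involving an odd Chern class vanish.*

In particular, there are unique rational numbers $\beta_I$ with
$$[S^{[n]}]=\sum_{I\vdash n}\beta_I\,K_I .$$
For instance,
$$[S^{[2]}]=\tfrac13K_2+\tfrac12K_1^2,\qquad [S^{[3]}]=\tfrac15K_3+\tfrac{14}{45}K_2K_1+\tfrac16K_1^3 .$$

Oberdieck, Song and Voisin computed these expansions in low dimension, and their formulas for the Milnor genus give $\beta_{(n)}=\frac1{2n-1}$. In the closing section of [OSV22] they ask whether all the $\beta_I$ are positive. If so, every Chern number inequality that is linear and holds on all products of generalised Kummer varieties would also hold on $S^{[n]}$.

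Our main result answers this question.

**Theorem 1.2.** *For every $n\ge12$, the class $[S^{[n]}]$ lies outside the convex cone spanned by the $K_I$. More precisely,*
$$\beta_{(3,1^{n-3})}<0\quad\text{for even }n\ge12,\qquad\qquad \beta_{(2,1^{n-2})}<0\quad\text{for odd }n\ge13 .$$

These two families are instances of a general phenomenon.

**Theorem 1.3.** *Let $J$ be a partition with $\ell\ge1$ parts, all at least $2$. There is a constant $C_J>0$ such that*
$$\beta_{(J,1^m)}\sim(-1)^{m+\ell-1}\,C_J\,2^{-m}\,m^{\ell-7/2}\qquad(m\to\infty).$$

**Corollary 1.4.** *The number of negative coefficients in the expansion of $[S^{[n]}]$ tends to infinity with $n$.*

We have not examined all the coefficients with $n\le 11$, so we do not claim that $12$ is the first value at which positivity fails. The positivity of the monomial Chern numbers of the two series, raised in [NW02], is a different question and is not settled here.

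### 1.1. A parallel with the Euler characteristic

Both theorems are deduced from a recursion. A dot will denote $q\frac{d}{dq}$. Put
$$H=\sum_{n\ge0}[S^{[n]}]\,q^n,\qquad D=\sum_{k\ge0}\frac{K_k}{k+1}\,q^{k+1},\qquad E=\frac{\dot H}{H}-1=-1+\sum_{n\ge1}e_nq^n .$$

**Proposition 1.5.** *We have $2D\dot E-\dot DE=\ddot D$. Equivalently, for all $n\ge1$,*
$$(2n-1)\,e_n=nK_n-\sum_{k=1}^{n-1}\frac{2n-3k-1}{k+1}\,K_k\,e_{n-k}. \tag{1.1}$$

For topological Euler characteristics this identity is classical. By the formulas of Göttsche and Göttsche–Soergel [GS93], $H$ specialises to $\prod_k(1-q^k)^{-24}$ and $K_{n-1}$ to $n^3\sigma_1(n)$. Thus $E$ becomes $-E_2$ and $D$ becomes $-\ddot E_2/24$, where $E_2$ is the Eisenstein series of weight two. The proposition then reduces to the derivative of Chazy's equation $\dddot E_2=E_2\ddot E_2-\frac32\dot E_2^2$.

### Outline of the paper

Section 2 expresses $H$ and $D$ through one sum over partitions and recalls the Toda equation. Section 3 proves the results above. Section 4 treats products of two factors and other surfaces. The appendix contains a lemma on formal Gaussian integrals.

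## 2. Background on genera of Hilbert schemes

Fix $p\ge1$, and let $W(x)=\sum_{k=1}^pW_kx^{2k}$ have indeterminate coefficients. Let $\Phi$ be the multiplicative class with characteristic series $\exp\big(\frac12W(\sqrt{-1}\,x)\big)$. As $p$ varies, the associated genus records all integrals of monomials in the even Chern characters, so it separates the classes of Theorem 1.1. It is therefore enough to prove Proposition 1.5 after applying this genus. Until that proof is complete, $H$, $D$ and $K_n$ denote their images.

For a line bundle $L$ on a surface $X$, let $L_n$ be the line bundle on $X^{[n]}$ induced by $L^{\boxtimes n}$.

**Theorem 2.1** ([EGL01, Theorem 4.2], [NW02, Propositions 3, 4 and Theorem 1]). *There are series $U_1,\dots,U_4$ in $q$ such that, for every smooth projective surface $X$ and every line bundle $L$ on it,*
$$\sum_{n\ge0}q^n\int_{X^{[n]}}\Phi(T_{X^{[n]}})\,e^{c_1(L_n)}=\exp\big(L^2\,U_1+L\cdot c_1(X)\,U_2+c_1(X)^2\,U_3+c_2(X)\,U_4\big).$$
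*Moreover, $\sum_{n\ge1}K_{n-1}q^n=2\ddot U_1$.*

### 2.1. The two series as a sum over partitions

Let $Z(q;t_1,t_2)$ be the generating series of the equivariant integrals of $\Phi$ over $(\mathbb C^2)^{[n]}$, where $t_1,t_2$ are the weights on $\mathbb C^2$. Let $z_n$ be the coefficient of $q^n$ in $\log Z$. The following localisation argument is standard; compare [GM22].

Let $X$ be a projective toric surface and $L$ an equivariant line bundle, with weight $l_x$ at the fixed point $x$. The equivariant version of the series in Theorem 2.1 is $\prod_xZ(qe^{l_x};t_{x,1},t_{x,2})$. Hence $\sum_xe^{nl_x}z_n(t_{x,1},t_{x,2})$ is a power series in the weights.

Take $X=\mathbb P^1\times\mathbb P^1$, and let $C_1,C_2$ be the rulings through one fixed point. The alternating sum over $L=\mathcal O,\ \mathcal O(C_1),\ \mathcal O(C_2),\ \mathcal O(C_1+C_2)$ shows that $(e^{nt_1}-1)(e^{nt_2}-1)z_n$ is a power series. Therefore $t_1t_2\log Z$ is a symmetric power series:
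$$t_1t_2\log Z=F_0+t_1t_2F_1+(t_1+t_2)G_1+(t_1+t_2)^2G_2+(\text{terms of degree}\ge3).$$
Bott's formula on arbitrary toric pairs $(X,L)$ now gives $U_1=\frac12\ddot F_0$ and $U_4=F_1$. Consequently
$$D=\dddot F_0,\qquad \log H=24F_1. \tag{2.1}$$

Put $t_1=-t_2=\sqrt{-1}\,\hbar$. The tangent weights at the monomial ideal of a partition $\lambda$ are then $\pm\sqrt{-1}\,\hbar\,h_\square$, where $h_\square$ runs over the hook lengths of $\lambda$ [Nak99, Chapter 5]. We obtain a sum of the type studied in [NO06]:
$$Z=\sum_\lambda\prod_{\square\in\lambda}\frac{q\,e^{W(\hbar h_\square)}}{\hbar^2h_\square^2},\qquad \hbar^2\log Z=F_0+\hbar^2F_1+O(\hbar^4). \tag{2.2}$$

### 2.2. The tangent bundle in tautological terms

The K-theory class of the tangent bundle is quadratic in the universal ideal sheaf [EGL01, Proposition 2.2]. Let $c_\square$ be the content of a box, and let $\mathsf C(z)=\sum_\square z^{c_\square}$ be the character of the tautological bundle at $\lambda$. At this fixed point the relation reads [Nak99, Chapter 5]
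$$\sum_\square\big(z^{h_\square}+z^{-h_\square}\big)=\mathsf C(z)+\mathsf C(z^{-1})+(z-2+z^{-1})\,\mathsf C(z)\,\mathsf C(z^{-1}).$$
Applying the linear map $z^j\mapsto\frac12W(\hbar j)$ gives
$$\sum_\square W(\hbar h_\square)=\sum_\square W(\hbar c_\square)+\frac{\hbar^2}2\sum_{\square,\square'}N_\hbar(\hbar c_\square,\hbar c_{\square'}), \tag{2.3}$$
where
$$N_\hbar=N+\hbar^2N_1+O(\hbar^4),\qquad N(x,y)=W''(x-y),\qquad N_1(x,y)=\tfrac1{12}W''''(x-y).$$

### 2.3. The Toda equation

Let $V$ be the space of polynomials of degree at most $2p$. For $w\in V$ with indeterminate coefficients, put
$$\tau_s(w)=\sum_\lambda\prod_{\square\in\lambda}\frac{q\,e^{w(s+\hbar c_\square)}}{\hbar^2h_\square^2}.$$

**Theorem 2.2** ([OS01], [OP06, Section 4]). *These series satisfy*
$$\hbar^2\big(\tau_s\ddot\tau_s-\dot\tau_s^2\big)=q\,e^{w(s)}\,\tau_{s+\hbar}\,\tau_{s-\hbar}.$$

By induction on the degree in $q$, it follows that $P=\hbar^2\log\tau_s$ has an expansion $P_0+\hbar^2P_1+\cdots$. Moreover, $P_0$ and $P_1$ are the unique series divisible by $q$ with
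$$\ddot P_0=q\exp\big(w(s)+\partial_s^2P_0\big),\qquad \ddot P_1=\ddot P_0\big(\partial_s^2P_1+\tfrac1{12}\partial_s^4P_0\big). \tag{2.4}$$

For $f\in V$, let $\partial_f$ be the derivative with respect to $w$ in the direction $f$. We write $\mu(f)=\partial_fP_0$, so that $\mu\in V^*$.

## 3. Proofs

**Proof of Proposition 1.5.** We work with formal power series in $q^{1/2}$, $s$ and the coefficients of $w$ and $W$, and put $t=\log q$. The first two claims are forms of known results on the Toda equation; see [MN07] for genus zero and [DZ98] for genus one. We prove them in the normalisation that we need.

Introduce variables $a_\pm=v\pm2b$ and put $\partial_\pm=\partial/\partial a_\pm$. Angle brackets denote the average over $\theta\in[0,\pi]$, with polynomials evaluated at $v+2b\cos\theta$. Define
$$\xi_\pm(f)=\langle(1\pm\cos\theta)f\rangle .$$
Integration by parts gives $\langle f\cos\theta\rangle=2b\langle f'\sin^2\theta\rangle$, and hence
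$$\partial_\pm\langle f\rangle=\tfrac12\xi_\pm(f'),\qquad \partial_\pm\big(b\langle f\cos\theta\rangle\big)=\pm\tfrac b2\,\xi_\pm(f'),\qquad \partial_\mp\xi_\pm=\frac{\xi_+-\xi_-}{8b}. \tag{3.1}$$

By the last identity, the form $\frac b2(\xi_+\otimes\xi_+\,da_+-\xi_-\otimes\xi_-\,da_-)$ is closed. It vanishes for $b=0$. So there is a unique symmetric bilinear form $B$ on $V$, polynomial in $a_\pm$, with
$$\partial_\pm B=\pm\tfrac b2\,\xi_\pm\otimes\xi_\pm,\qquad B|_{b=0}=0. \tag{3.2}$$
Note that $B(1,1)=b^2$. By uniqueness, $B$ is equivariant under translations and reflections of the line. In particular,
$$B(f_1',f_2)+B(f_1,f_2')=\tfrac b2\big(\xi_+(f_1)\xi_+(f_2)-\xi_-(f_1)\xi_-(f_2)\big). \tag{3.3}$$

**Claim 1.** *Define series $b$ and $v$ by $b^2=qe^{\langle w\rangle}$ and $v=s+b\langle w\cos\theta\rangle$. Then $\ddot P_0=b^2$, the Hessian of $P_0$ in $w$ is $B$, and*
$$f(s)+\mu(f'')=\langle f\rangle-B(f',w')\qquad\text{for all }f\in V. \tag{3.4}$$

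Put $\chi_\pm=1\mp b\,\xi_\pm(w')$. Differentiating the two defining equations and using (3.1), we find
$$\chi_\pm\,da_\pm=ds\pm b\,\big(dt+\xi_\pm(\delta w)\big), \tag{3.5}$$
where $\delta w$ is the variation of $w$. In particular, $\dot a_\pm=\pm b\,\partial_sa_\pm$.

For $u=\log b^2$ this says that $\dot u=\partial_sv$ and $\dot v=\partial_se^u$, so $\ddot u=\partial_s^2e^u$. Let $Q$ be the series divisible by $q$ with $\ddot Q=b^2$. The series $u-t-w(s)-\partial_s^2Q$ is divisible by $q$ and annihilated by $\partial_t^2$, hence is zero. Thus $Q$ solves the first equation of (2.4), and $Q=P_0$.

By (3.2) and (3.5),
$$\partial_{f_3}B(f_1,f_2)=\frac{b^2}2\sum_\pm\frac{\xi_\pm(f_1)\,\xi_\pm(f_2)\,\xi_\pm(f_3)}{\chi_\pm},$$
which is symmetric in $f_1,f_2,f_3$. The derivative in the direction of the constant polynomial $1$ is $\partial_t$. Therefore
$$\partial_{f_1}\partial_{f_2}\ddot P_0=\partial_{f_1}\partial_{f_2}B(1,1)=\partial_t^2B(f_1,f_2).$$
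Both $P_0$ and $B$ vanish at $q=0$, so $B$ is the Hessian of $P_0$.

Next, $\partial_sB(1,f')=\frac12\sum_\pm\xi_\pm(f')\,\dot a_\pm=\partial_t\langle f\rangle$. Integrating in $t$ gives $\partial_s\mu(f')=\langle f\rangle-f(s)$. On the other hand, $P_0$ depends only on $w(s+\cdot)$, so $\partial_sP_0=\mu(w')$. Applying $\partial_{f'}$ gives $\partial_s\mu(f')=\mu(f'')+B(f',w')$. Comparing the two expressions proves (3.4).

**Claim 2.** *We have $24P_1=-\log(\chi_+\chi_-)-\log(b^2/q)+w(s)-\mu(w'')$.*

Put $\mathcal D=\partial_t^2-b^2\partial_s^2$. The second equation of (2.4) reads
$$\mathcal D(24P_1)=2b^2\big(\partial_s^2u-w''(s)\big).$$
The proposed expression vanishes at $q=0$, so it is enough to check this equation.

Let $r_\pm=\log\partial_sa_\pm=-\log\chi_\pm$. Then $\dot r_\pm=\pm(b\,\partial_sr_\pm+\partial_sb)$, and therefore
$$\mathcal Dr_\pm=(b\,\partial_sb\pm\dot b)\,\partial_sr_\pm+b\,\partial_s^2b\pm\partial_s\dot b .$$
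Since $b\,\partial_sb\pm\dot b=\pm\frac b2\partial_sa_\pm$, we get $\mathcal D(r_++r_-)=4b\,\partial_s^2b$. Also $\mathcal Du=4(\partial_sb)^2$. Hence
$$\mathcal D(r_++r_--u)=2b^2\,\partial_s^2u .$$
Furthermore $\mathcal D(t+w(s))=-b^2w''(s)$. Finally, applying $\partial_f$ to the first equation of (2.4) gives $\mathcal D\mu(f)=b^2f(s)$, which we use for $f=w''$. These three contributions add up to the required value.

**Passing from contents to hooks.** Regard $N\in V\otimes V$ as a map $V^*\to V$, and $B$ as a map $V\to V^*$. For free variables $a_\pm$, define
$$g=(1-NB)^{-1}(1)\in V,\qquad \Theta=\log\det(1-NB).$$
The kernel $N$ is invariant under translations and reflections. So $\Theta$ depends only on $b$, and $\xi_+(g)=\xi_-(g)$ depends only on $b$. We call this common value $\psi$.

By (2.2) and (2.3), $Z$ is the value at $w=W$ of $\exp\big(\frac{\hbar^2}2N_\hbar(\partial,\partial)\big)\tau_0(w)$. We may therefore apply Lemma A.1. From now on $s=0$, and $w$ is the solution of
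$$w(x)=W(x)+\mu\big(W''(x-\cdot)\big), \tag{3.6}$$
with $\mu$ evaluated at $w$. By symmetry and uniqueness, $w$ is even. Hence $v=0$, the polynomial $g$ is even, $\psi=\langle g\rangle$, and $\chi_+=\chi_-=:\chi$. Dots now denote total derivatives along this solution.

**Claim 3.** *We have $\chi\psi=1$, and*
$$\dot b=\tfrac12b\psi^2,\qquad D=b^2\psi^4,\qquad \log(H/q)=2\log\psi-2\log b-12\,\Theta .$$

Applying (3.4) to $f=W(x-\cdot)$ turns (3.6) into
$$w(x)=\langle W(x-\cdot)\rangle+B\big(W'(x-\cdot),w'\big).$$
By definition, $g(x)=1+B\big(W''(x-\cdot),g\big)$. Differentiating these identities gives
$$w''(x)=\langle W''(x-\cdot)\rangle+B\big(W'''(x-\cdot),w'\big),\qquad g'(x)=B\big(W'''(x-\cdot),g\big).$$
Substitute them into $B(g',w')+B(g,w'')$. The two terms containing $W'''$ cancel, because $W'''$ is odd. What remains is $\langle g\rangle-1=\psi-1$. By (3.3), the same expression equals $\psi(1-\chi)$. Thus $\chi\psi=1$.

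Differentiating (3.6) in $t$ gives $\dot w=NB(1+\dot w)$, that is, $1+\dot w=g$. By (3.5), $2\chi\dot b=b\psi$, which is the formula for $\dot b$.

By Lemma A.1, $\ddot F_0=B\big(1,(1-NB)^{-1}1\big)$. The differential of this function of $a_\pm$ is $(dB)(g,g)$. So (2.1) and (3.2) give
$$D=\tfrac b2\,\psi^2\,(\dot a_+-\dot a_-)=b^2\psi^4 .$$

Finally, Lemma A.1 gives $24F_1=24P_1-12\Theta+12N_1(\mu,\mu)$. From (3.6),
$$w(0)=\mu(W''),\qquad \mu(w'')=\mu(W'')+12N_1(\mu,\mu).$$
Inserting these into Claim 2 gives $24F_1=-2\log\chi-\log(b^2/q)-12\Theta$. By (2.1), this is the last formula of the claim.

**Claim 4.** *Writing a subscript $b$ for $d/db$, we have*
$$-\Theta_{bb}=\frac{\psi_b}{b\psi}+\Big(\frac{\psi_b}\psi\Big)^2 .$$

This is an algebraic counterpart of the classical formulas for determinants of convolution operators on an interval; compare [Dys76]. Treat $a_\pm$ as free variables. Put $M=(1-NB)^{-1}N$, a symmetric tensor, and $\sigma=M(\xi_+,\xi_-)$. Then $dM=M(dB)M$ and $dg=M(dB)g$. By (3.1) and (3.2),
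$$\partial_+\Theta=-\tfrac b2M(\xi_+,\xi_+),\qquad \partial_-\partial_+\Theta=\tfrac18\sigma+\tfrac{b^2}4\sigma^2,\qquad \partial_-\psi=\partial_-\big(\xi_+(g)\big)=-\tfrac b2\sigma\psi .$$
On functions of $b$ we have $\partial_\pm=\pm\frac14\frac d{db}$. The third identity therefore gives $\sigma=\psi_b/(2b\psi)$, and the second then gives the claim.

To conclude, put $\Lambda=\log(H/q)$ and $y=\log(b\psi^2)$. Claims 3 and 4 give
$$\Lambda_{bb}=y_{bb}+3y_b^2 .$$
Since $\dot b=\frac12e^y$, every function $f$ of $b$ satisfies $\ddot f-\dot y\dot f=\frac14e^{2y}f_{bb}$. Hence
$$\ddot\Lambda-\dot y\dot\Lambda=\ddot y+2\dot y^2 .$$
As $D=e^{2y}$ and $E=\dot\Lambda$, this is the equation $2D\dot E-\dot DE=\ddot D$. Its coefficient of $q^{n+1}$ is (1.1). ∎

From now on the $K_n$ are again cobordism classes. By Theorem 1.1, the $K_n$ with $n\ge1$ are algebraically independent.

**Proof of Theorem 1.2.** Modulo $K_2,K_3,\dots$, the recursion (1.1) gives $e_1=K_1$ and $e_n=0$ for $n\ge2$. So $H$ reduces to $e^{K_1q}$.

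Fix $k\ge2$, and let $\varepsilon_j$ be the coefficient of $K_kK_1^j$ in $e_{k+j}$. By (1.1),
$$\varepsilon_0=\frac k{2k-1},\qquad \varepsilon_1=-\frac{(k-1)(k^2-k+1)}{(2k-1)(2k+1)(k+1)},\qquad \varepsilon_j=-\frac{k+j-2}{2k+2j-1}\,\varepsilon_{j-1}\quad(j\ge2).$$
Put
$$\omega_n=\frac{(n-2)!}{n\,(2n-1)!!},\qquad \alpha_k=\frac{(k^2-k+1)\,(2k-3)!!}{(k+1)\,(k-2)!}.$$
For $j\ge1$, the coefficient of $K_kK_1^jq^{k+j}$ in $\log H$ is $\varepsilon_j/(k+j)=(-1)^j\alpha_k\omega_{k+j}$. Exponentiating, we get
$$m!\,\beta_{(k,1^m)}=\frac1{2k-1}+\alpha_k\sum_{j=1}^m(-1)^j\frac{m!}{(m-j)!}\,\omega_{k+j}. \tag{3.7}$$

**Claim 5.** *The numbers $\beta_{(3,1^9)}$ and $\beta_{(2,1^{11})}$ are negative.*

Write $(2k-1)\,m!\,\beta_{(k,1^m)}=1-T_1+T_2-\cdots-T_m$. For $j\ge2$,
$$\frac{T_j}{T_{j-1}}=\frac{(m-j+1)(k+j-1)(k+j-2)}{(k+j)(2k+2j-1)} .$$
In the two cases $T_1=\frac98$ and $T_1=\frac{11}{15}$ respectively. To three decimals, the terms are as follows.

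| $j$ | $(k,m)=(3,9)$ | $(k,m)=(2,11)$ |
|---|---|---|
| 1 | 1.125 | 0.733 |
| 2 | 2.400 | 1.571 |
| 3 | 5.091 | 3.771 |
| 4 | 10.070 | 9.143 |
| 5 | 17.622 | 21.099 |
| 6 | 25.800 | 44.308 |
| 7 | 29.331 | 81.086 |
| 8 | 22.855 | 122.909 |
| 9 | 9.109 | 143.660 |
| 10 | | 114.512 |
| 11 | | 46.509 |

The two alternating sums, including the leading $1$, are $-0.153$ and $-3.415$. Each has a rounding error below $0.01$.

**Claim 6.** *Let $k\in\{2,3\}$. If $\beta_{(k,1^{m_0})}<0$ for some odd $m_0$, then $\beta_{(k,1^m)}<0$ for all odd $m\ge m_0$.*

Euler's beta integral gives
$$\omega_n=2^{1-n}\int_0^1\!\!\int_0^1x^{n-2}(1-x)^{1/2}\,y^{n-1}\,dx\,dy .$$
So there is a positive measure $\rho$ on $(0,\frac12]$ with $\alpha_k\omega_{k+j}=\int r^j\,d\rho(r)$ for all $j\ge0$. Its mass $\alpha_k\omega_k$ is $\frac16$ for $k=2$ and $\frac7{60}$ for $k=3$. The number $\delta=\frac1{2k-1}-\alpha_k\omega_k$ is $\frac16$ and $\frac1{12}$ respectively. Formula (3.7) becomes
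$$m!\,\beta_{(k,1^m)}=\delta+\int\!\!\int_0^\infty(1-rz)^m\,e^{-z}\,dz\,d\rho(r).$$

Let $I_+(m)$ and $I_-(m)$ be the integrals of $|1-rz|^m e^{-z}$ over the regions $rz<1$ and $rz>1$. For odd $m$ the right-hand side is $\delta+I_+(m)-I_-(m)$. The function $I_+$ is non-negative and non-increasing. The function $I_-$ is convex on $[0,\infty)$, and
$$I_-(0)=\int e^{-1/r}\,d\rho(r)\le e^{-2}\alpha_k\omega_k<\delta .$$
The hypothesis gives $I_-(m_0)>\delta>I_-(0)$. By convexity, $I_-$ is increasing on $[m_0,\infty)$. So $\delta+I_+-I_-$ is decreasing there, and stays negative.

Claims 5 and 6 give the stated inequalities. The assertion about the cone follows from the linear independence of the $K_I$. ∎

**Proof of Theorem 1.3.** Put $n=|J|+m$. Write the coefficient of $K_JK_1^m$ in $e_n$ as $(-1)^{m+\ell-1}2^{-m}\eta_{J,m}$. Let
$$\gamma_n=\prod_{i=3}^n\frac{2i-1}{2i-4},$$
which is asymptotic to a positive multiple of $n^{3/2}$. For $m\ge2$, the recursion (1.1) reads
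$$\gamma_n\,\eta_{J,m}-\gamma_{n-1}\,\eta_{J,m-1}=\gamma_n\sum_k\frac{2n-3k-1}{(2n-1)(k+1)}\,\eta_{J\setminus k,\,m}. \tag{3.8}$$
Here $k$ runs over the distinct parts of $J$, and $J\setminus k$ is $J$ with one part $k$ removed.

We show by induction on $\ell$ that $\eta_{J,m}\sim c_J\,m^{\ell-5/2}$ with $c_J>0$. For $\ell=1$ the right-hand side of (3.8) vanishes, since $K_1^m$ does not occur in $e_m$ for $m\ge2$. Moreover $\eta_{J,1}=-2\varepsilon_1>0$. For $\ell\ge2$, the right-hand side is asymptotic to a positive multiple of $m^{\ell-2}$, and summing over $m$ completes the step.

Write
$$\log H=K_1q+\sum_JL_J(K_1q)\,K_J\,q^{|J|}.$$
The coefficient of $x^m$ in $L_J(x)$ is then asymptotic to $(-1)^{m+\ell-1}c_J\,2^{-m}m^{\ell-7/2}$. Exponentiating,
$$\sum_m\beta_{(J,1^m)}\,x^m=e^x\big(L_J(x)+R_J(x)\big),$$
where $R_J$ is a finite linear combination of products $L_{J_1}\cdots L_{J_r}$ with $r\ge2$ and $J=J_1\sqcup\dots\sqcup J_r$.

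For $a,a'\in\frac12+\mathbb Z$, the convolution of sequences of size $O(m^a)$ and $O(m^{a'})$ has size $O(m^{\max(a,\,a',\,a+a'+1)})$. It follows by induction on $r$ that the coefficients of $R_J$ are $O(2^{-m}m^{\ell-9/2})$, which is negligible.

Finally, by dominated convergence, multiplication by $e^x$ multiplies the leading asymptotic term by the value of $e^x$ at $x=-2$. The theorem follows with $C_J=e^{-2}c_J$. ∎

**Proof of Corollary 1.4.** For fixed $J$ and large $n$, the coefficient $\beta_{(J,1^{n-|J|})}$ is negative exactly when $n-|J|+\ell$ is even. Each parity of $|J|-\ell$ is attained by infinitely many $J$. ∎

## 4. Products of two factors and other surfaces

Negative coefficients also occur for products that contain no Kummer surface.

**Proposition 4.1.** *For $a>b\ge1$ and $n=a+b$,*
$$\beta_{(a,b)}=\frac1{(2a-1)(2b-1)}-\frac1{n(2n-1)}\left(\frac{a(2a-b-1)}{(2a-1)(b+1)}+\frac{b(2b-a-1)}{(2b-1)(a+1)}\right).$$
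*In particular:*

1. *For fixed $b\ge3$, we have $\beta_{(a,b)}<0$ for all large $a$.*
2. *If $a,b\to\infty$ with $a/b\to r<\infty$, then $\beta_{(a,b)}$ is eventually positive for $r<2+\sqrt3$ and eventually negative for $r>2+\sqrt3$.*

**Proof.** The linear part of $e_k$ is $\frac k{2k-1}K_k$. One application of (1.1) gives the coefficient of $K_aK_b$ in $\log H$, which is the second term of the formula. The first term comes from exponentiating.

In case (1), $a\,\beta_{(a,b)}$ tends to $\frac1{2(2b-1)}-\frac1{2(b+1)}<0$. In case (2), $ab\,\beta_{(a,b)}$ tends to $\frac{4r-r^2-1}{4(r+1)^2}$. ∎

**Remark 4.2.** Changing the surface does not restore positivity. Let $X$ be a smooth projective surface with $c_1(X)^2=0$ and $c_2(X)=24\kappa>0$. By Theorem 2.1 and [EGL01, Corollary 0.2], the generating series of the classes $[X^{[n]}]$ is $H^\kappa$. The proof of Theorem 1.3 applies to it, with $C_J=\kappa e^{-2\kappa}c_J$. So $[X^{[n]}]$ lies outside the cone spanned by the $K_I$ for all large $n$.

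## Appendix A. A lemma on formal Gaussian integrals

The next statement is the usual tree and one-loop expansion. We include a proof to fix the normalisations.

**Lemma A.1.** *Let $P=P_0+\hbar^2P_1+\cdots$ be a formal function on a finite-dimensional space $V$, divisible by $q$. Let $N_\hbar=N+\hbar^2N_1+\cdots\in\mathrm{Sym}^2V$ have coefficients in the ideal generated by the $W_k$. Then*
$$F=\hbar^2\log\Big(e^{\frac{\hbar^2}2N_\hbar(\partial,\partial)}\,e^{P/\hbar^2}\Big)$$
*has an expansion $F_0+\hbar^2F_1+\cdots$. For $w\in V$ put $\mu=dP_0(w)$ and $B=d^2P_0(w)$. At the point $w-N\mu$ we have*
$$dF_0=\mu,\qquad d^2F_0=B(1-NB)^{-1},\qquad F_1=P_1(w)-\tfrac12\log\det(1-NB)+\tfrac12N_1(\mu,\mu).$$

**Proof.** Replace $N_\hbar$ by $\epsilon N_\hbar$. Then $F=P$ at $\epsilon=0$, and
$$\partial_\epsilon F=\tfrac12N_\hbar(dF,dF)+\tfrac{\hbar^2}2\operatorname{tr}\big(N_\hbar\,d^2F\big).$$
Solving order by order in $\epsilon$ shows that $F$ is a power series in $\hbar^2$.

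At order $\hbar^0$ we have $\partial_\epsilon F_0=\frac12N(dF_0,dF_0)$. Thus $dF_0$ is constant, equal to $\mu$, along the characteristic line $\epsilon\mapsto w-\epsilon N\mu$. Differentiating with respect to $w$ gives $d^2F_0=B(1-\epsilon NB)^{-1}$ on this line.

At order $\hbar^2$, the derivative of $F_1$ along the same line is
$$\tfrac12\operatorname{tr}\big(NB(1-\epsilon NB)^{-1}\big)+\tfrac12N_1(\mu,\mu).$$
Integrating from $\epsilon=0$ to $\epsilon=1$ gives the result. The evaluation at $\epsilon=1$ is legitimate, because each coefficient of a monomial in the $W_k$ is polynomial in $\epsilon$. ∎
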